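\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}[thm]{Assumptions}
\numberwithin{equation}{section}

\def\ox{\otimes}
\def\al{\alpha}
\def\la{\lambda}
\def\si{\sigma}
\def\cO{{\mathcal O}}
\def\cF{{\mathcal F}}
\def\cQ{{\mathcal Q}}
\def\cR{{\mathcal R}}
\def\PP{{\mathbb P}}

\title[Three-generation bundles on elliptic Calabi-Yau threefolds]
{Three-generation bundles on elliptic Calabi-Yau threefolds, stable on the whole K\"ahler cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a smooth Weierstrass Calabi-Yau threefold $X$ carries stable bundles of rank $3$, $4$ or $5$ with $c_1=0$, $c_2=c_2(X)$ and $c_3=6$ if and only if its base is rational. The bundles can then be chosen stable for all K\"ahler classes at once. If $X$ has non-zero Euler number, the rank and $c_3$ can be prescribed in an explicit range, which includes three generations in every rank from $3$ to $16$.
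\end{abstract}

\maketitle

\section{Introduction}

Let $\pi\colon X\to B$ be a smooth projective Calabi-Yau threefold in Weierstrass form over a smooth surface, with zero section $\si$ and $H^1(\cO_X)=0$. A heterotic compactification on $X$ with neither fivebranes nor a hidden bundle calls for a slope stable vector bundle $V$ with
\begin{equation}\label{anom}
c_1(V)=0,\qquad c_2(V)=c_2(X),\qquad c_3(V)=2N,
\end{equation}
where $N$ is the net number of generations. We call a bundle \emph{totally stable} if it is slope stable with respect to every K\"ahler class.

The standard spectral cover bundles of \cite{FMW} do not solve \eqref{anom}, cf.\ \cite{GHY}. Andreas and Curio \cite{AC}, \cite{AC2} found solutions by means of bundle extensions. Their bundles are stable in a narrow region of the K\"ahler cone, $N$ cannot be prescribed, and no solution was obtained over the Enriques surface. Extensions with prescribed $c_2$, stable for polarizations with small fibers, were constructed in \cite{AC3}. The three-generation models of \cite{AG} and \cite{AH} avoid fivebranes with the help of a hidden bundle. The Serre construction gives semistable solutions of \eqref{anom} \cite{GHY}, and it is combined with a deformation argument in \cite{WY}. Our first result settles the three-generation problem in the ranks used for grand unification, for every $X$ as above and every K\"ahler class.

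\begin{thm}\label{A}
For $r\in\{3,4,5\}$ the following are equivalent.
\begin{enumerate}
\item $B$ is rational.
\item There is a rank $r$ bundle satisfying \eqref{anom} with $N=3$ which is stable for some K\"ahler class.
\item There is a totally stable rank $r$ bundle satisfying \eqref{anom} with $N=3$.
\end{enumerate}
\end{thm}

The Euler number of $X$ is $-60k$, where $k=K_B^2$. When it is non-zero, as it is over all del Pezzo surfaces, much more is true.

\begin{thm}\label{B}
Suppose $k\neq0$. Let $r\geq3$ and $N$ be integers with
$$|N|\leq 31k-24,\qquad 6r+|N|\leq 24k+78,\qquad (k,|N|)\neq(1,1).$$
Then there is a totally stable rank $r$ bundle satisfying \eqref{anom}. In particular $N=\pm3$ occurs in every rank $3\leq r\leq 4k+12$.
\end{thm}

So three generations occur in every rank $3\leq r\leq16$, which covers all $SU(r)$ with $r\geq 3$ allowed by either heterotic gauge group. In rank two one has $c_3=0$. Over $\PP^2$ every $|N|\leq255$ occurs in ranks $3$, $4$ and $5$. We do not claim that the bounds in Theorem \ref{B} are optimal or that the excluded pair is a true exception, and we do not treat fibrations with reducible fibers.

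The plan of the paper is this. Section 2 describes two constructions by elementary transformations along vertical divisors. Such transformations were applied to spectral bundles in \cite{DOPW}; here they are applied to pull-back bundles. Section 3 gives stability criteria for both constructions. In Section 4 we show that over the Enriques surface anomaly cancellation forces $N=0$, even with fivebranes and hidden bundles. Sections 5 and 6 treat rational bases with $k>0$ and $k=0$. Section 7 deduces the two theorems.

We write $c_i=c_i(B)$, $L=K_B^{-1}$, $\Theta=\si+\pi^*c_1$, and $F$ for the fiber class. Chern classes are taken in rational cohomology.

\section{Method of construction}

\subsection{The threefolds}
The equation of $X$ is $y^2=x^3+fxz^4+gz^6$. Here $f\in H^0(L^4)$ and $g\in H^0(L^6)$, while $z,x,y$ are sections of $\cO_X(\si)$, $\cO_X(2\Theta)$, $\cO_X(3\Theta)$. The sections $x$ and $y$ have no zeros on $\si$. One has $\si^2=-\si\,\pi^*c_1$ and $c_2(X)=12\si\,\pi^*c_1+(c_2+11k)F$ \cite{FMW}. For rational $B$ this reads
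\begin{equation}\label{c2X}
c_2(X)=12\,\Theta\,\pi^*c_1+(12-2k)F.
\end{equation}

\begin{lem}\label{bases}
The class $c_1$ is nef, and $B$ is one of the following:
\begin{enumerate}
\item an Enriques surface;
\item a rational surface with $k>0$ (a weak del Pezzo surface);
\item a rational surface with $k=0$, having a relatively minimal genus one fibration over $\PP^1$ with fiber class $mc_1$ for some $m\geq1$ (a Halphen surface).
\end{enumerate}
In case {\rm(2)} one has ${\rm Pic}\,X={\mathbb Z}\si\oplus\pi^*{\rm Pic}\,B$.
\end{lem}

\begin{proof}
Suppose $c_1C<0$ for an irreducible curve $C$. Then $f$ and $g$ vanish on $C$, and smoothness of $X$ at $x=y=0$ forces $dg\neq0$ along $C$. Thus $C$ is a connected component of the divisor of $g$. So $C^2=6c_1C$ and $2p_a(C)-2=5c_1C\leq-5$, which is absurd.

From $H^1(\cO_X)=0$ and $R^1\pi_*\cO_X=K_B$ we get $q(B)=p_g(B)=0$. So $B$ is an Enriques surface if $c_1$ is numerically trivial, and is rational otherwise. Let $B$ be rational with $k=0$. By Riemann-Roch $L$ has a section $s\neq0$. If $f$ and $g$ were multiples of $s^4$ and $s^6$ then $X$ would be singular, so some multiple of $c_1$ has a moving part. By the Hodge index theorem this part is proportional to $c_1$. It defines a relatively minimal genus one fibration, and the canonical bundle formula gives (3).

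In case (2), consider a line bundle of fiber degree one. As the fibers are integral, it is $\cO_X(\Sigma)$ for a section $\Sigma$, up to a pull-back. Adjunction gives $c_2(X)\Sigma=c_2(\Sigma)-c_1(\Sigma)^2=12-2k$. So \eqref{c2X} yields $\si\,\Sigma\,\pi^*c_1=-k<0$. Since $c_1$ is nef, $\Sigma=\si$.
\end{proof}

\subsection{Transformations over two anticanonical curves}\label{first}
Let $k>0$. Then $|c_1|$ contains smooth elliptic curves $D_i=\{s_i=0\}$, $i=1,2$, meeting transversally, and $|dc_1|$ is base point free for $d\geq2$ \cite[Chapter 8]{Do}. Put $D=D_1+D_2$, $S_i=\pi^{-1}(D_i)$ and $S=S_1+S_2$.

Fix $d_1,d_2\geq2$. Choose $u_i\in H^0(\cO_X(d_i\Theta))$ without zeros on $\si$, such that the curves $Z_i=\{s_i=u_i=0\}$ are disjoint. For instance, take monomials in $x,y$ and add to the second one $z^{d_2}$ times a general section of $L^{d_2}$. The curve $Z_i$ is finite of degree $d_i$ over $D_i$ and has dualizing sheaf $\pi^*L^{d_i+1}$.

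In local trivializations, let $w_1$ be the rational function on $S$ equal to $s_2/u_1$ on $S_1$ and to $0$ on $S_2$. Define $w_2$ symmetrically and put
$$\cR=\cO_S+\cO_Sw_1+\cO_Sw_2.$$
Away from $Z_i$ we have $w_i\in\cO_S$. Near $Z_1$ the sheaf $\cR$ is generated by $1$ and $w_1$, with relations $u_1w_1=s_2$ and $s_1w_1=0$. There are no further relations. Indeed, the module so presented is the cokernel of a square matrix of determinant $s_1s_2$, so it is pure and of generic rank one on $S$. The same holds near $Z_2$. Hence $\cR$ has projective dimension one on $X$ and
\begin{equation}\label{R}
0\to\cO_S\to\cR\to\bigoplus_i\pi^*L^{d_i-1}|_{Z_i}\to0,
\end{equation}
the quotient being generated by the maps $\gamma_i=z^{d_i}w_i\colon\pi^*L^{d_i-1}|_{S_i}\to\cR$.

\begin{hyp}\label{data}
We are given a rank $r$ bundle $E$ on $B$ with $c_1(E)=0$, a line subbundle $\al\colon A\to E|_D$, and surjections
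$$\beta_i\colon E|_{D_i}\to P_i:=A\ox L^{d_i+1}|_{D_i}\qquad\text{with}\quad\beta_i\al=0.$$
\end{hyp}

Let $M=A\ox L^2$ and let $E^+\subset E(D)$ be the preimage of $M\subset E(D)|_D$. This is a vector bundle, with
$$0\to E\to E^+\stackrel{a}{\to}M\to0,\qquad
0\to (E|_D/A)|_{D_i}\to E^+|_{D_i}\to M|_{D_i}\to0.$$
Since $H^1(D_i,L^{d_i-1})=0$, the map $\beta_i$ extends to $b_i\colon E^+|_{D_i}\to P_i$. Then $(a,b_i)\colon E^+|_{D_i}\to M|_{D_i}\oplus P_i$ is onto. We define
\begin{equation}\label{V}
V=\ker\big(\psi\colon\pi^*E^+\to\cQ:=\cR\ox\pi^*M\big),\qquad
\psi=a+\gamma_1b_1+\gamma_2b_2.
\end{equation}

\begin{lem}\label{chern}
$V$ is a vector bundle with $V|_\si\cong E$, $c_1(V)=0$ and
\begin{align*}
c_2(V)&=(d_1+d_2)\,\Theta\,\pi^*c_1+c_2(E)F,\\
c_3(V)&=-\sum_id_i\big(2\deg A|_{D_i}+(d_i+1)k\big).
\end{align*}
\end{lem}

\begin{proof}
At a point of $S_1$ the fiber of $\cR$ is spanned by $1$ and $\gamma_1$, and $\gamma_2$ maps to zero in it. As $(a,b_1)$ is onto, so is $\psi$ at this point. The same holds on $S_2$. Since $\cQ$ has projective dimension one, $V$ is locally free. Near $\si$ we have $\cQ=\pi^*M$, and the $\gamma_i$ vanish on $\si$. So $V|_\si=\ker a=E$. By \eqref{R}, the class of $V$ in K-theory is $[\pi^*E]-\sum_i[\pi^*P_i|_{Z_i}]$. This gives $c_1(V)$ and $c_2(V)$, and
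$$\tfrac12c_3(V)=-\sum_i\chi(Z_i,\pi^*P_i)=-\sum_id_i\big(\deg P_i-\tfrac12(d_i+1)k\big).\qedhere$$
\end{proof}

\subsection{Transformations along fibers of a pencil}\label{second}
Let $Y$ be a smooth projective surface or threefold with $H^1(\cO_Y)=0$. Let $Y\to\PP^1$ be a fibration with connected fibers, whose class we now denote by $S$. Let $W$ be a rank $r$ bundle on $Y$ with a filtration whose quotients are ideal sheaves of subschemes of codimension at least two (possibly empty).

Take $n\leq r$ and distinct smooth fibers $S_1,\dots,S_{2n}$ which miss these subschemes and on which $W$ is trivial. The filtration is constant on each $S_i$, and we choose there a frame $e_1,\dots,e_r$ adapted to it. Let $Q_i$ be line bundles on $S_i$. We regard an element $\psi=(\psi_i)$ of $\Psi=\bigoplus_iH^0(Q_i)^{\oplus r}$ as a collection of maps
$$\psi_i\colon W|_{S_i}\to Q_i\quad(i\leq n),\qquad \psi_i\colon Q_i^{-1}\to W|_{S_i}\quad(i>n).$$
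Assume that for general $\psi$ these maps vanish nowhere. Let $V_\psi$ be the bundle which equals $W$ away from the $S_i$, equals $\ker(W\to Q_i)$ near $S_i$ for $i\leq n$, and equals the preimage of $Q_i^{-1}(S_i)$ in $W(S_i)$ near $S_i$ for $i>n$. As $S_i$ has trivial normal bundle, $c_1(V_\psi)=0$ and
\begin{equation}\label{chern2}
c_2(V_\psi)=c_2(W)+\sum_iq_i,\qquad c_3(V_\psi)=c_3(W)-\sum_{i\leq n}q_i^2+\sum_{i>n}q_i^2.
\end{equation}
Here $q_i=c_1(Q_i)$ and $q_i^2$ are computed on $S_i$ and pushed forward to $Y$.

\section{Stability conditions}

Consider first the bundle \eqref{V}. A K\"ahler class on $X$ has the form $J=t\si+\pi^*H$ with $t>0$ and $H-tc_1$ ample. The class $h=t(2H-tc_1)$ is then ample, and $\pi^*\la\cdot J^2=\la h$ for all divisors $\la$ on $B$. For sheaves on $B$ put $\deg G=c_1(G)h$, and let $\delta=\deg L>0$.

For a saturated subsheaf $G\subset E$, let $\epsilon(G)$ be the number of $i\in\{1,2\}$ such that, at the generic point of $D_i$, the fiber of $G$ neither contains $\al(A)$ nor lies in $\ker\beta_i$. The next proof restricts subsheaves to the fiber and to the section, as is done for pull-back bundles in \cite[Lemma 4.1]{AC}.

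\begin{lem}\label{crit}
Suppose that every saturated $G\subset E$ with $0<{\rm rk}\,G<r$ satisfies $\deg G\leq\delta$ and $\deg G<\epsilon(G)\delta$. Then the bundle \eqref{V} is $J$-stable.
\end{lem}

\begin{proof}
Let $V'\subset V$ be saturated of rank $0<r'<r$. By Lemma \ref{bases} we can write $c_1(V')=-p\si+\pi^*\la$. Since $V$ is trivial on the generic fiber, $p\geq0$.

Let $p\geq1$. The map $\det V'\to\bigwedge^{r'}V$ is non-zero on $\si$, and there it factors through $\det G$ for a saturated $G\subset V|_\si=E$. Hence $(pc_1+\la)h\leq\delta$. So $\la h\leq0$ and $c_1(V')J^2\leq-p\si J^2<0$.

Let $p=0$. Then $V'$ is constant on the generic fiber. So $V'$ is the kernel of $\psi$ on $\pi^*G^+$ for a saturated $G^+\subset E^+$. Put $G=G^+\cap E$. At the generic point of $S_i$ the sheaf $\cQ$ has length one and $\psi=a+\gamma_ib_i$. If $G$ contains $\al(A)$ along $D_i$, then $G^+/G$ has length one there and $a(G^+)\neq0$. As $\gamma_i$ is not constant on the fibers, $\psi(\pi^*G^+)\neq0$ as well, and the two contributions to $c_1(V')$ cancel. Otherwise $G^+=G$ at the generic point of $D_i$, and $\psi(\pi^*G)\neq0$ exactly when $\beta_i(G)\neq0$. Therefore $c_1(V')J^2=\deg G-\epsilon(G)\delta<0$.
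\end{proof}

\begin{lem}\label{pencil}
In the situation of \ref{second}, $V_\psi$ is totally stable for very general $\psi$ in each of the following cases:
\begin{enumerate}
\item $h^0(Q_i)\geq r$ for at least $n+1$ indices $i$;
\item $n=r$, and $h^0(Q_i)\geq2$ for all $i\leq n$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider triples $(r',R,I)$ with $0<r'<r$, $R\in{\rm Pic}\,Y$ and $I\subset\{1,\dots,2n\}$. Say that a triple \emph{occurs} for $\psi$ if some non-zero $\omega\in H^0((\bigwedge^{r'}W)(R))$ satisfies, for all $i\in I$,
$$\psi_i\,\lrcorner\,\omega|_{S_i}=0\quad(i\leq n),\qquad\psi_i\wedge\omega|_{S_i}=0\quad(i>n).$$
This is a closed condition on $\psi$, and there are countably many triples. So a triple which occurs for a very general $\psi$ occurs for every element of $\Psi$.

Let $V'\subset V_\psi$ be saturated of rank $r'$, and let $W'\subset W$ be the saturated subsheaf which agrees with it generically. Write $\det W'=\cO_Y(-R)$. Let $I$ consist of the $i\leq n$ with $W'\subset\ker\psi_i$ and the $i>n$ with ${\rm im}\,\psi_i\subset W'$, generically along $S_i$. Then $(r',R,I)$ occurs for $\psi$, and
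$$c_1(V')=-R+(|I|-n)S\quad\text{in }{\rm Pic}\,Y.$$
It suffices to show that $-c_1(V')$ is effective and non-zero.

The triple also occurs for the special element $\psi_i=t_ie_i^*$, $\psi_{n+i}=t_{n+i}e_i$ ($i\leq n$), where $0\neq t_i\in H^0(Q_i)$. Let $\omega$ be a corresponding section. Outside codimension two, $\bigwedge^{r'}W$ has a filtration with trivial rank one quotients, indexed by the $r'$-subsets $\Lambda$ of $\{1,\dots,r\}$. So $\omega$ has a leading coefficient $0\neq\omega_\Lambda\in H^0(\cO_Y(R))$. Its restriction to $S_i$ is the coordinate of $\omega$ along $\bigwedge_{j\in\Lambda}e_j$. The set
$$\Lambda'=\{i: i\leq n,\ i\in\Lambda\}\cup\{n+i: i\leq n,\ i\notin\Lambda\}$$
has $n$ elements, and $\omega_\Lambda$ vanishes on $S_i$ for $i\in I\cap\Lambda'$. These are at least $|I|-n$ fibers. Thus both $R$ and $-c_1(V')$ are effective or zero.

Suppose $c_1(V')=0$. Then $R=(|I|-n)S$ and $|I|\geq n$, and every section of $(\bigwedge^{r'}W)(R)$ is constant on each $S_i$.

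In case (1), some $i\in I$ has $h^0(Q_i)\geq r$, so the $r$ components of the general $\psi_i$ are linearly independent. The non-zero constant $r'$-vector defined by $W'$ on $S_i$ is then killed by all contractions $e_j^*\lrcorner$, or by all products $e_j\wedge$. This is impossible for $0<r'<r$.

In case (2), change the special element to $\psi_i=t_ie_i^*+t_i'e_{i+1}^*$ for $i\leq n$, with $t_i,t_i'$ independent and indices modulo $r$. Take $\omega$ and $\Lambda$ for this element. For $i\in I$ with $i\leq n$, both $e_i^*$ and $e_{i+1}^*$ kill $\omega|_{S_i}$. Choose $i_0\notin\Lambda$ with $i_0+1\in\Lambda$. Then $\omega_\Lambda$ vanishes on $S_i$ for $i\in I\cap(\Lambda'\cup\{i_0\})$. These are at least $|I|-n+1$ fibers, contradicting $R=(|I|-n)S$.
\end{proof}

The following is a version of a theorem of Artamkin \cite{Ar}. We include a proof of the exact form needed.

\begin{cor}\label{T0}
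Let $B$ be rational and $2\leq r_0\leq 12-k$. Then $B$ carries a totally stable bundle $T_0$ of rank $r_0$ with $c_1(T_0)=0$ and $c_2(T_0)=12-k$.
\end{cor}

\begin{proof}
If $B\neq\PP^2$, apply Lemma \ref{pencil}(2) to a ruling of $B$ and $W=\cO_B^{r_0}$. Take $Q_1,\dots,Q_{r_0}$ of positive degrees with sum $12-k$, and the other $Q_i$ trivial. On $\PP^2$ take ${\rm End}_0(T\PP^2)$ for $r_0=3$. For $r_0=2$ take a locally free extension of $I_\Gamma(1)$ by $\cO(-1)$, where $\Gamma$ consists of four general points.
\end{proof}

\section{Stable bundles on the Enriques CY space}

The failure of the spectral and extension constructions over the Enriques surface, observed in \cite{AC}, \cite{AC2}, has a general cause. (For a no-go theorem on an abelian surface fibration with small fibers, see \cite{BBD}.) The proof is a variant of the curvature proof of the Bogomolov inequality.

\begin{prop}\label{enr}
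Let $B$ be an Enriques surface and $J$ any K\"ahler class on $X$. Let $V_1,\dots,V_p$ be $J$-polystable bundles with $c_1(V_j)=0$, such that $c_2(X)-\sum_jc_2(V_j)$ is zero or the class of an effective curve. Then $c_3(V_j)=0$ for all $j$.
\end{prop}

\begin{proof}
Here $f$ and $g$ are constant, so $X=(Y\times C)/{\mathbb Z}_2$ with $Y$ a K3 surface and $C$ an elliptic curve. As $b_1(Y)=0$, the pull-back of $J$ is a sum of K\"ahler classes on $Y$ and $C$. Hence $J$ contains a local product metric $\omega=\omega_B+\omega_C$, where $\omega_B$ is the pull-back of a K\"ahler form on $B$.

By \cite{UY}, $V_j$ has a Hermitian-Yang-Mills connection for $\omega$. At a given point choose unitary coordinates $z_1,z_2$ along $B$ and $z_3$ along $C$, and write the curvature $\Phi$ as $\frac{i}{2\pi}\Phi=\sum\Phi_{ab}\,i\,dz_a\wedge d\bar z_b$. Then $\Phi_{ab}^*=\Phi_{ba}$ and $\Phi_{11}+\Phi_{22}=-\Phi_{33}$, so
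\begin{align*}
c_2(V_j)[\omega_B]&=\int_X{\rm tr}\big(\Phi_{13}\Phi_{31}+\Phi_{23}\Phi_{32}-(\Phi_{11}+\Phi_{22})\Phi_{33}\big)\frac{\omega^3}{6}\\
&=\int_X\big(|\Phi_{13}|^2+|\Phi_{23}|^2+|\Phi_{33}|^2\big)\frac{\omega^3}{6}.
\end{align*}
Since $c_2(X)=12F$, the hypothesis gives $\sum_jc_2(V_j)[\omega_B]\leq0$. Thus all these integrals vanish, and $\Phi$ involves neither $dz_3$ nor $d\bar z_3$. Hence ${\rm tr}\,\Phi^3=0$.
\end{proof}

\section{Stable bundles on CY spaces with weak del Pezzo base}

Let $k>0$. We will produce data as in Assumptions \ref{data}, using the following observation.

\begin{lem}\label{res}
Let $\cF$ be a vector bundle on a projective nodal curve $C$, let $\Xi$ be a finite set of smooth points, and let $o\in\Xi$. If $H^0(\det\cF^*(o-\Xi))=0$, then some section of $\cF\ox\omega_C(\Xi)$ is non-zero at $o$.
\end{lem}

\begin{proof}
By Serre duality, the residues along $\Xi$ of such sections form the annihilator of the image of $H^0(\cF^*)$ in $\cF^*|_\Xi$. If all residues at $o$ were zero, there would be sections of $\cF^*$ which form a basis at $o$ and vanish on $\Xi-o$. Their determinant contradicts the hypothesis.
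\end{proof}

\begin{prop}\label{dP}
Let $(d_1,d_2)=(5,7)$ or $(3,9)$. Let $n_1,n_2,r$ be integers with
$$|n_i|\leq\tfrac12(d_i-1)k,\qquad|n_1+n_2|\leq5k-2,\qquad3\leq r\leq4k+13-|n_1+n_2|.$$
Then there is a totally stable rank $r$ bundle satisfying \eqref{anom} with $N=d_1n_1+d_2n_2$.
\end{prop}

\begin{proof}
\underline{\it Step 1: the bundle $E$.} Put $\mu=5k-|n_1+n_2|\geq2$. If $r=3$, let $T=\cO_B$ and let $\Gamma$ be a set of $12-k$ points off $D$. If $r\geq4$, let $\Gamma=\emptyset$ and $T=T_0\oplus\cO_B^j$ of rank $r-2$, with $T_0$ as in Corollary \ref{T0} of rank $\min(r-2,12-k)$. In both cases $T$ has at most $\mu-1$ trivial summands. As $H^0(L^{-3})=0$, there is a locally free extension \cite[Theorem 5.1.1]{HL}
$$0\to L\to U\to I_\Gamma\ox L^{-1}\to0.$$
Put $E=U\oplus T$. Then $c_1(E)=0$ and $c_2(E)=12-2k$. Let $\rho\colon E\to L^{-1}$ be the induced map, whose kernel is $L\oplus T$. Since $\omega_D=L|_D$, we have $H^1(D,L^2)=0$. So we may fix a splitting
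$$E|_D=(L\oplus L^{-1}\oplus T)|_D.$$

\underline{\it Step 2: the maps $\al$ and $\beta_i$.} The line bundle $L^{d_i-1}|_{D_i}$ is base point free. Choose a reduced divisor of it which avoids the nodes of $D$, and split this divisor as $\Xi_i+\Upsilon_i$ with
$$\deg\Xi_i=\tfrac12(d_i-1)k+n_i,\qquad\deg\Upsilon_i=\tfrac12(d_i-1)k-n_i.$$
Both $\Xi=\Xi_1+\Xi_2$ and $\Upsilon=\Upsilon_1+\Upsilon_2$ have at least $\mu$ points. Put $A=L^{-1}|_D(-\Xi)$, so that $P_i\cong L|_{D_i}(\Upsilon_i)$. The components of $\al$ and $\beta_i$ with respect to the splitting are sections
\begin{align*}
\al^+&\in H^0(D,L^2(\Xi)),&\beta_i^+&\in H^0(D_i,\cO(\Upsilon_i)),\\
\al^-&\in H^0(D,\cO(\Xi)),&\beta_i^-&\in H^0(D_i,L^2(\Upsilon_i)),\\
\al^T&\in H^0(D,T\ox\omega_D(\Xi)),&\beta_i^T&\in H^0(D_i,T^*\ox L(\Upsilon_i)).
\end{align*}
Let $\al^-$ and $\beta_i^+$ be the canonical sections, and let $\al^T$ and $\beta_i^T$ be general. We claim that for each stable summand $T'$ of $T$ the following hold.
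\begin{itemize}
\item[(a)] $\al^T$ has no zero on $\Xi$. For every non-zero $\kappa\colon T\to T'$, the section $\kappa\al^T$ is non-zero at some point of $\Xi$.
\item[(b)] $\beta_i^T$ has no zero on $\Upsilon_i$. For every non-zero $\iota\colon T'\to T$, there is an $i$ such that $\beta_i^T\iota$ is non-zero at some point of $\Upsilon_i$.
\end{itemize}
Indeed, Lemma \ref{res} applies to $T'|_D$, because $\deg\Xi\geq2$, and it applies to $T'^*\ox L|_{D_i}$. So each component of $\al^T$ or $\beta_i^T$ is non-zero at all the points in question. For $T'=\cO_B$ the possible values on $\Xi$ form a space of dimension $\deg\Xi-1$, and those on $\Upsilon$ a space of dimension $\deg\Upsilon$. Hence the trivial components, at most $\mu-1$ in number, have linearly independent values on $\Xi$ and on $\Upsilon$. As $T_0$ is simple and has no non-zero maps to or from $\cO_B$, the claim follows.

It remains to solve, on each $D_i$,
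$$\beta_i^+\al^++\beta_i^-\al^-+\beta_i^T\al^T=0.$$
Since $H^1(D,L^2)=0$, the values of $\al^+$ on $\Xi$ can be prescribed, and $\beta_i^+$ has no zero on $\Xi_i$. So we can choose $\al^+$ such that $\beta_i^+\al^++\beta_i^T\al^T$ vanishes on $\Xi_i$ for both $i$. Division by $-\al^-$ then defines $\beta_i^-$. By (a) and (b), $\al$ and $\beta_i$ vanish nowhere, so Assumptions \ref{data} hold. By Lemma \ref{chern} and \eqref{c2X}, the resulting bundle $V$ satisfies \eqref{anom} with $N=d_1n_1+d_2n_2$.

\underline{\it Step 3: stability.} Fix any K\"ahler class, and let $G\subset E$ be saturated with $0<{\rm rk}\,G<r$. The bundle $T$ is polystable of degree zero, so the filtration $L\subset L\oplus T\subset E$ gives $\deg G\leq\delta$. Note that $\al^-=\rho\al$ and $\beta_i^+=\beta_i|_L$ are generically non-zero on $D_i$. We check $\deg G<\epsilon(G)\delta$ in three cases.

(i) $L\subset G$ and $\rho(G)=0$. Then $\epsilon(G)=2$ and we are done.

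(ii) $L\cap G=0$. The filtration gives $\deg G\leq0$, and we may assume equality. Then $\rho(G)=0$, and the locally free sheaf $G$ projects isomorphically onto a direct summand of $T$. So $G$ contains the image of a map $(\tau,\iota)\colon T'\to L\oplus T$ with $\iota\neq0$. Its composite with $\beta_i$ is $\beta_i^+\tau+\beta_i^T\iota$, which agrees with $\beta_i^T\iota$ on $\Upsilon_i$. By (b), $\beta_i(G)\neq0$ for some $i$. As $\rho(G)=0$, we get $\epsilon(G)\geq1$.

(iii) $L\subset G$ and $\rho(G)\neq0$. Again $\deg G\leq0$, and we may assume equality. The annihilator of $G$ is a degree zero subsheaf of $(E/L)^*=L\oplus T^*$ which meets $L$ trivially. As in (ii), we obtain a map $\tau\rho+\kappa\colon E\to T'$ vanishing on $G$, with $\kappa\colon T\to T'$ non-zero. Its composite with $\al$ agrees with $\kappa\al^T$ on $\Xi$. By (a), $G$ does not contain $\al(A)$ along some $D_i$. As $L\subset G$, we get $\epsilon(G)\geq1$.

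Lemma \ref{crit} now shows that $V$ is stable. No choice in Steps 1 and 2 depended on the K\"ahler class, so $V$ is totally stable.
\end{proof}

\section{Stable bundles on CY spaces with Halphen base}

Let $B$ be as in Lemma \ref{bases}(3). Then $X$ fibers over $\PP^1$; for $m=1$ it is a Schoen threefold. The bundle $L$ is trivial on a general fiber $D$ of $B\to\PP^1$, so $\pi^{-1}(D)=D\times C$ is a product of elliptic curves. By a line bundle of \emph{type} $(p,q)$ on it we mean the exterior product of line bundles of degree $p$ on $D$ and $q$ on $C$, a factor of degree zero being trivial. It is globally generated if $p,q\in\{0,2,3,\dots\}$. It has self-intersection $2pq$, and its class in $X$ is $pF+mq\,\si\,\pi^*c_1$. Recall that $c_2(X)=12F+12\si\,\pi^*c_1$.

For $m\geq3$ we first transform along the multiple fiber.

\begin{lem}\label{mult}
If $m\geq3$, there is a rank three bundle $W_0$ on $X$ which is filtered by ideal sheaves as in \ref{second}, with trivial quotients away from the multiple fiber. It is trivial on the general fiber of $X\to\PP^1$, and
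$$c_2(W_0)=F+12\si\,\pi^*c_1,\qquad c_3(W_0)=-6.$$
\end{lem}

\begin{proof}
The multiple fiber of $B$ is $mD_0$ with $D_0=\{s=0\}\in|c_1|$. The curve $D_0$ is smooth elliptic, nodal rational, or a cycle of rational curves, and $L|_{D_0}$ has order $m$ \cite[III.8, V.7]{BHPV}. Fix a smooth point $o\in D_0$. Let $M$ be the push-out of the two inclusions
$$s^3\colon L^{-3}|_{D_0}\to\cO_{4D_0},\qquad L^{-3}|_{D_0}\to L^{-3}|_{D_0}(o).$$
It is an extension of $\cO_{3D_0}$ by $L^{-3}|_{D_0}(o)$, hence pure, and $M/\cO_{4D_0}$ has length one. So $\cQ=\pi^*M(3\Theta)$ has projective dimension one, and $ch(\cQ)=(4\pi^*c_1+F)e^{3\Theta}$.

If $m\nmid j$ then $H^1(D_0,L^{-j})=0$, so $L^{-j}|_{D_0}(o)$ has a section $\theta_j$ which is non-zero at $o$. It vanishes identically on no component of $D_0$. Otherwise it would vanish on all components not containing $o$, and hence at two points of the remaining one, where its degree is one. We view $\theta_j$ as a map $L^{j-3}\to M$ and define $\psi\colon\pi^*(\cO_B\oplus L^3\oplus L)\to\cQ$ by
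$$\psi=\begin{cases}(\,y,\ \ z^3+y\theta_6,\ \ z^3\theta_1\,)&\text{if }m\neq3,6,\\
(\,y+xz\theta_2,\ \ z^3,\ \ y\theta_4+cz^3\theta_1\,)&\text{if }m=3,6,\end{cases}$$
where $c\in{\mathbb C}$ is general.

Away from $o$ the $\theta_j$ are multiples of $s^3$, and $y,z$ have no common zero. So $\psi$ is onto there. At $o$ the module $M$ is generated by $1$ and $\theta_1$. After scaling the $\theta_j$, the matrix of $\psi$ on the fiber over $o$ is
$$\begin{pmatrix}y&z^3&0\\0&y&z^3\end{pmatrix}\qquad\text{or}\qquad
\begin{pmatrix}y&z^3&0\\xz&0&y+cz^3\end{pmatrix}.$$
Both have rank two everywhere. Thus $\psi$ is onto, and $W_0=\ker\psi$ is a vector bundle with the stated Chern classes.

Finally, intersect $W_0$ with the pull-back of the filtration $L\subset L^3\oplus L\subset\cO_B\oplus L^3\oplus L$. At each generic point of $\pi^{-1}(D_0)$, the images of the three steps in $\cQ$ have lengths $1$, $4$, $4$. So the graded pieces of $W_0$ are torsion free of rank one with trivial determinant. They are therefore ideal sheaves, and they are invertible away from $\pi^{-1}(D_0)$.
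\end{proof}

\begin{prop}\label{hal}
For $3\leq r\leq5$ there is a totally stable rank $r$ bundle on $X$ satisfying \eqref{anom} with $N=-3$.
\end{prop}

\begin{proof}
Apply the construction of \ref{second} to general fibers of $X\to\PP^1$, with the following bundles $W$ and types of the $Q_i$.
$$\begin{array}{c|c|c|c|c}
 &W&n&i\leq n&i>n\\ \hline
m=1&\cO_X^r&2&(3,3),\ (7,0)&(2,3),\ (0,6)\\
m=2&\cO_X^r&2&(3,3),\ (5,0)&(2,3),\ (2,0)\\
m\geq3&W_0\oplus\cO_X^{r-3}&1&(5,0)&(6,0)
\end{array}$$
The $Q_i$ are globally generated and $r\geq3$, so general $\psi_i$ vanish nowhere. In each row at least $n+1$ of the $Q_i$ have $h^0\geq5$, so Lemma \ref{pencil}(1) applies. The Chern classes follow from \eqref{chern2}.
\end{proof}

\section{Physical solutions}

Passing to the dual bundle preserves total stability and changes the sign of $N$.

\subsection{Proof of Theorem \ref{B}}
By Lemma \ref{bases} we have $1\leq k\leq9$, and we may assume $N\geq0$. The hypotheses give $r\leq4k+13-\lceil N/6\rceil$ and $\lceil N/6\rceil\leq5k-2$. By Proposition \ref{dP} it is enough to write $N=d_1n_1+d_2n_2$ with
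$$|n_i|\leq\tfrac12(d_i-1)k,\qquad0\leq n_1+n_2\leq\lceil N/6\rceil.$$

Let $k\geq2$ and $(d_1,d_2)=(5,7)$. Among the integer solutions of $5n_1+7n_2=N$ with $n_1+n_2\geq0$, $n_1\geq-2k$ and $n_2\leq3k$, take the one with least $n_1$. Then $(n_1-7,n_2+5)$ violates one of the three inequalities, so one of the following holds.
\begin{enumerate}
\item $n_1+n_2\leq1$. Then $2n_1=7(n_1+n_2)-N$ gives $n_1\leq3$ and $n_1-n_2\leq5$.
\item $n_1\leq6-2k$. Then $n_1\leq2$ and $n_1-n_2\leq2n_1\leq4$.
\item $n_2\geq3k-4$. Then $5n_1\leq10k+4$, so $n_1\leq2k$ and $n_1-n_2\leq4-k$.
\end{enumerate}
In all cases $n_1\leq2k$ and $n_2\geq-n_1\geq-2k$. Also $6(n_1+n_2)=N+n_1-n_2\leq N+5$, as required.

For $k=1$ and $N=0,2,3,4,5,7$ use $(d_1,d_2)=(5,7)$ and, respectively,
$$(n_1,n_2)=(0,0),\ (-1,1),\ (2,-1),\ (-2,2),\ (1,0),\ (0,1).$$
For $N=6$ use $(d_1,d_2)=(3,9)$ and $(n_1,n_2)=(-1,1)$.\qed

\subsection{Proof of Theorem \ref{A}}
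If $B$ is rational, then (3) follows from Theorem \ref{B} when $k>0$ and from Proposition \ref{hal} when $k=0$. Clearly (3) implies (2). If $B$ is not rational, it is an Enriques surface by Lemma \ref{bases}, and Proposition \ref{enr} excludes (2).\qed

\subsection{The Strominger system}
Let $V$ be a $J$-stable bundle of degree zero with $c_2(V)=c_2(X)$ and $c_1(V)=0$. By \cite[Theorem 1.1]{CPY}, which refines \cite{AG0}, the Strominger system then has a smooth solution on $(X,V)$ with balanced class $tJ^2$ for all sufficiently large $t$. So the anomaly can also be cancelled at the level of differential forms.

\begin{cor}
Let $B$ be rational and $r\in\{3,4,5\}$. There is a rank $r$ bundle $V$ on $X$ with three generations such that, for every K\"ahler class $J$ and all $t\geq t_0(J)$, the Strominger system has a solution on $(X,V)$ with balanced class $tJ^2$, without fivebranes and without a hidden bundle.
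\end{cor}

\end{document}
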